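# The Storage–Latency Tradeoff of Cache-Aided Interference Networks with Small Transmitter Caches, to within a Factor of 10/9

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum normalized delivery time (NDT) of an interference network with $N_T$ transmitters and $N_R$ receivers, whose caches hold fractions $\mu_T$ and $\mu_R$ of a library. Arbitrary coding within each file is allowed. Xu, Tao and Liu determined the minimum NDT to within a factor of $2$, $12$ or $(N_T+N_R-1)/N_T$, depending on the parameters. We give a new coded caching scheme and a new lower bound. For every network size, they differ by a factor of at most $10/9$ when $\mu_T\le 1/N_T$, and at most $1+1/(1+\lfloor N_R\mu_R\rfloor)$ otherwise. For $\mu_T\le1/N_T$, they coincide at both ends of the tradeoff, and everywhere when $N_R\le3$. In this region every corner point of the scheme is optimal among linear schemes. At $\mu_T=1/N_T$, the interference-free NDT $1-\mu_R$ is achievable if and only if $\mu_R\ge (N_T^{N_R-1}-1)/(N_T^{N_R}-1)$.

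**Index Terms:** Coded caching, coded placement, interference alignment, normalized delivery time.

## I. Introduction

Content that is known before it is requested can be stored near its users. Maddah-Ali and Niesen showed that receiver caches allow one transmission to serve several different requests [2]. Transmitter caches allow joint precoding, and their effect on latency was studied in [3], [4], [8].

Networks with caches at both ends were studied in [1], [5]–[7]. The bounds of [5] concern one-shot linear delivery, while [7] combines alignment, zero-forcing and cancellation. Hachem, Niesen and Diggavi [6] obtained the optimum to within a factor of $13.5$ for $\mu_T\ge1/N_T$, allowing coding across files.

The closest work is that of Xu, Tao and Liu [1], who treat all feasible cache sizes and allow coding within each file. Their upper and lower bounds are within a factor of $2$ when $N_T\ge N_R$. When $N_T<N_R$, the factor is $12$ for $\mu_T\ge1/N_T$ and $(N_T+N_R-1)/N_T$ for $\mu_T<1/N_T$.

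The general schemes of [1], [5]–[7] store uncoded pieces of files. However, a receiver hears the transmitters only through a linear combination, so it can cancel interference by storing that combination alone. We use this observation to improve both bounds of [1], in the same model. Our contributions are the following.

- *A coded placement and delivery scheme.* Subfiles are indexed by a Hamming ball, and transmissions by the next larger ball. The NDT is a ratio of the two volumes, multiplied by $1-1/N_T$.
- *A lower bound for arbitrary intra-file coding.* It reduces the gap to $10/9$ throughout $\mu_T\le1/N_T$, which includes the region where the gap of [1] is unbounded. It also gives the exact cache sizes at which interference stops costing time in that region.
- *Optimality among linear schemes.* For $\mu_T\le 1/N_T$, no linear scheme improves any corner point.

Section II gives the model and Section III the results. Sections IV–VI describe and discuss the scheme. Section VII proves the lower bound, and Section VIII concludes.

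*Notations:* We write $M=N_T$, $K=N_R$, $[n]=\{1,\dots,n\}$ and $(x)^+=\max\{x,0\}$.

## II. System Description and Performance Metric

### A. System Description

There are $M\ge2$ transmitters and $K\ge2$ receivers, each with one antenna. In slot $t$, receiver $q$ observes
$$Y_q(t)=\sum_{p=1}^M h_{qp}(t)X_p(t)+Z_q(t),$$
with independent $\mathcal{CN}(0,1)$ noise. The coefficients are i.i.d. over links and slots, continuously distributed, and known to all nodes. For the lower bound we assume that every minor of $\mathbf H(t)=(h_{qp}(t))$ has integrable log-modulus, as holds for Rayleigh fading.

The library consists of $L\ge K$ independent uniform files $W_1,\dots,W_L$ of $F$ bits. Before demands and channels are known, transmitter $p$ stores $U_p=(U_{p,i})_{i\in[L]}$ and receiver $q$ stores $V_q=(V_{q,i})_{i\in[L]}$. Here $U_{p,i}$ and $V_{q,i}$ are arbitrary functions of $W_i$, subject to
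$$H(U_p)\le\mu_TLF,\qquad H(V_q)\le\mu_RLF.$$
Rounding effects of $o(F)$ bits are ignored.

Receiver $q$ then requests $W_{d_q}$. Each transmitter sends $T$ symbols of average power at most $P$, computed from its cache, the demands and the channel. Each receiver decodes from its output and its cache. For every demand vector, the error probability must vanish as $F\to\infty$.

### B. Performance Metric

The NDT of a scheme is
$$\tau=\lim_{P\to\infty}\limsup_{F\to\infty}\frac{T\log P}{F},$$
and $\tau^*(\mu_R,\mu_T)$ is its infimum over all schemes. The feasible cache sizes are those in $[0,1]^2$ with $\mu_R+M\mu_T\ge1$.

We also consider *linear schemes*, in the usual degrees-of-freedom sense. Files are vectors in $\mathbb C^F$, all maps are linear, cache sizes are measured by rank, and decoding is exact without noise. The infimum of $T/F$ over these schemes is $\tau^*_{\rm lin}$.

## III. Main Results

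### A. General Results

Put
$$\rho=\min\{1,M\mu_T\},\qquad \theta=1-\frac{1-\mu_R}{\rho}.$$
We exclude the trivial case $\mu_T=0$. Then $\theta\in[0,1]$, and $\theta=\mu_R$ whenever $\mu_T\ge1/M$. Let
$$b_r=\sum_{j=0}^r\binom Kj(M-1)^{K-j}.$$
For $0\le r\le K-1$, define
$$\theta_r=\frac1{Kb_r}\sum_{j=0}^r j\binom Kj(M-1)^{K-j},\qquad \tau_r=\frac{M-1}{M}\cdot\frac{b_{r+1}}{b_r}.\tag{1}$$
The numbers $\theta_r$ increase with $r$, and
$$\theta_0=0,\qquad\theta_1=\frac1{M+K-1},\qquad \theta_{K-1}=\frac{M^{K-1}-1}{M^K-1}<\frac1M .$$

**Theorem 1 (Achievable NDT).** *Let $\mathcal H$ be the lower convex envelope of the points $(\theta_r,\tau_r)$, $0\le r\le K-1$, and $(1,0)$. For all feasible cache sizes,*
$$\tau^*\le\tau_U:=\rho\,\mathcal H(\theta).$$

**Theorem 2 (Lower bound of NDT).** *Let $J=M(\tau^*-1+\mu_R)/\rho$. Then $J\ge0$. For $1\le l\le\min\{M,K-1\}$, put*
$$n=K-l,\qquad \beta=\theta+\frac{(M-l)(M\mu_T-1)^+}{Ml}.$$
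*For every $S\in[n]$,*
$$\binom{S+1}2J\ge\sum_{s=1}^S\Big[n+1-s-M\min\{s(1-\theta),(n+1-s)\beta\}\Big]-\binom{n+1}2\theta.\tag{2}$$
*Moreover,*
$$\sum_{s=1}^nM^{s-1}(1-M\beta-sJ)\le\theta.\tag{3}$$
*Finally, for every $S\in[K]$,*
$$\binom{S+1}2\frac{M\tau^*}{\rho}\ge\sum_{s=1}^S(K+1-s)-\binom{K+1}2\theta.\tag{4}$$

Theorem 1 is proved in Sections IV and V, and Theorem 2 in Section VII. The next two corollaries are proved in Appendices B and C.

**Corollary 1 (Optimality).** *Let $\mu_T\le1/M$. Then $\tau^*=\tau_U$ whenever $\theta\le\theta_1$ or $\theta\ge\theta_{K-2}$. In particular:*

1. *If $K\le3$, then $\tau^*=\tau_U$ for all $M$ and all feasible $\mu_R$.*
2. *$\tau^*=1-\mu_R$ if and only if $\theta\ge\theta_{K-1}$.*
3. *If $\mu_R+M\mu_T=1$, then $\tau^*=(1-\mu_R)(M+K-1)/M$.*

*For $\mu_T>1/M$, the equality $\tau^*=1-\mu_R$ holds if $\mu_R\ge\theta_{K-1}$. When $K>M$, it fails if*
$$\mu_R<\frac{M^{K-M}-1}{M^{K-M+1}-1}.$$

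Item 3 was proved in [1, Corollary 1] under the additional assumption of uncoded placement.

**Corollary 2 (Gap of NDT).** *For all $M,K\ge2$ and all feasible cache sizes,*
$$\tau_U\le\begin{cases}\dfrac{10}{9}\,\tau^*,&\mu_T\le1/M,\\[2mm] \Big(1+\dfrac1{1+\lfloor K\mu_R\rfloor}\Big)\tau^*,&\mu_T>1/M.\end{cases}$$

The corners $r=0,1,K-2,K-1$ are optimal among all schemes by Corollary 1. The following result, proved in Appendix D, covers the others.

**Theorem 3 (Linear schemes).** *If $\mu_T\le1/M$ and $\theta=\theta_r$ with $1\le r\le K-2$, then $\tau^*_{\rm lin}=\rho\tau_r$.*

### B. Special Cases

*1) The $2\times2$ network.* For $\mu_T\le1/2$,
$$\tau^*=\max\Big\{\tfrac52(1-\mu_R)-2\mu_T,\ 1-\mu_R\Big\}.$$

*2) The $3\times3$ network.* For $\mu_T\le1/3$,
$$\tau^*=\max\Big\{4(1-\mu_R)-7\mu_T,\ \frac{34(1-\mu_R)-27\mu_T}{21},\ 1-\mu_R\Big\}.$$
At $(\mu_R,\mu_T)=(1/5,1/3)$ this equals $13/15$, whereas [1] achieves $17/15$.

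*3) One library copy at the transmitters.* At $\mu_T=1/M$, the general schemes of [1], [6] reach $1-\mu_R$ only for $\mu_R\ge1-1/K$. The true threshold is $\theta_{K-1}<1/M$, however large $K$ is.

## IV. File Splitting and Cache Placement

It suffices to achieve $\tau_r$ at $(\mu_R,\mu_T)=(\theta_r,1/M)$. Memory sharing then gives $\mathcal H(\mu_R)$ for $\mu_T\ge1/M$. For $\mu_T<1/M$, store a fraction $1-\rho$ of each file at every receiver. Apply the scheme to the remaining fraction $\rho$, for which the relative cache sizes are $(\theta,1/M)$.

Fix $r$. Choose a prime $Q\equiv1\pmod M$, let $\mathbb F=\mathbb F_Q$, and let $\zeta\in\mathbb F$ have order $M$. Put $\mathcal G=(\mathbb F^*)^{K\times M}$. For $G=(g_{qp})\in\mathcal G$, define the row vectors
$$\mathbf g_q(k)=(g_{qp}\zeta^{pk})_{p\in[M]},\qquad 0\le k\le M-1 .$$
For each $q$ they form a basis of $\mathbb F^M$, by the Vandermonde determinant. The matrices $G$ are labels and do not depend on the physical channel.

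A *word* is an element $\mathbf u\in\{0,\dots,M-1\}^K$. Write $\mathbf u^{q\to k}$ for $\mathbf u$ with its $q$th entry replaced by $k$. Let $\mathcal B_r$ be the set of words with at most $r$ zeros, so that $|\mathcal B_r|=b_r$. On functions of words, define
$$(S_qf)(\mathbf u)=\begin{cases}f(\mathbf u),&u_q=0,\\ f(\mathbf u)+f(\mathbf u^{q\to0}),&u_q\ne0.\end{cases}$$
The operators $S_q$ are invertible and commute. Each maps functions supported on $\mathcal B_j$ to functions supported on $\mathcal B_j$.

Divide each file into many segments, and each segment into one part for every $G\in\mathcal G$. We describe one part and suppress $G$. For file $i$, it consists of vectors
$$\mathbf w_i(\mathbf u)\in\mathbb F^M,\qquad\mathbf u\in\mathcal B_r.$$
Set $\mathbf w_i=0$ outside $\mathcal B_r$. The placement is as follows.

- Transmitter $p$ stores the $p$th coordinate of every $\mathbf w_i(\mathbf u)$.
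- For every word $\mathbf u$ with at most $r-1$ zeros outside position $q$, receiver $q$ stores
$$\mathbf g_q(u_q)\,(S_q\mathbf w_i)(\mathbf u).\tag{5}$$

A part has $Mb_r$ symbols, and each transmitter stores a fraction $1/M$ of them. The number of symbols stored by each receiver is
$$M\sum_{j=1}^r\binom{K-1}{j-1}(M-1)^{K-j}=\theta_r\,Mb_r.$$

## V. Delivery Scheme

### A. A Finite-Field Channel

In one *block*, each transmitter $p$ supplies symbols $(x_p^G)_{G\in\mathcal G}$ from $\mathbb F$. Each receiver $q$ obtains $\sum_pg_{qp}x_p^G$ for every $G$. Thus a block uses each matrix of $\mathcal G$ once as a noiseless channel.

**Lemma 1.** *Let $\varepsilon>0$. For all sufficiently large $Q$, and then all sufficiently large $P$, the Gaussian network carries $N$ blocks in at most*
$$(1+\varepsilon)N|\mathcal G|\,\frac{\log Q}{\log P}$$
*slots, with error probability tending to zero as $N\to\infty$.*

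The proof is in Appendix A. Arbitrarily large primes $Q\equiv1\pmod M$ exist by Dirichlet's theorem.

### B. Transmission

There are $M-1$ rounds. In round $k\in[M-1]$, define
$$\mathbf e(\mathbf u)=\sum_{j:\,u_j=0}\mathbf w_{d_j}(\mathbf u^{j\to k}),\qquad \mathbf x=S_1S_2\cdots S_K\,\mathbf e.$$
Both functions are supported on $\mathcal B_{r+1}$. Transmitter $p$ can compute the $p$th coordinate of $\mathbf x$.

For each $\mathbf u\in\mathcal B_{r+1}$, send $\mathbf x(\mathbf u)$ through the matrix $(g_{qp}\zeta^{pu_q})_{q,p}$. For fixed $\mathbf u$, this matrix runs through $\mathcal G$ exactly once as $G$ does. One block therefore serves all the parts of a segment.

Receiver $q$ learns
$$y_q(\mathbf u)=\mathbf g_q(u_q)\,\mathbf x(\mathbf u)$$
for all words $\mathbf u$, since the value is zero outside $\mathcal B_{r+1}$.

### C. Decoding

For $j\ne q$, the operator $S_j$ commutes with multiplication by $\mathbf g_q(u_q)$. Receiver $q$ applies every $S_j^{-1}$, $j\ne q$, to $y_q$. It obtains
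$$\mathbf g_q(u_q)(S_q\mathbf e)(\mathbf u)=\mathbf g_q(u_q)\,\mathbf w_{d_q}(\mathbf u^{q\to k})+\sum_{j\ne q:\,u_j=0}\mathbf g_q(u_q)(S_q\mathbf w_{d_j})(\mathbf u^{j\to k}).$$

Suppose that $\mathbf u$ has at most $r$ zeros outside position $q$. Each word $\mathbf u^{j\to k}$ in the last sum then has at most $r-1$ such zeros. Every term of that sum is therefore stored in (5), and can be subtracted.

Letting $u_q$ take all $M$ values gives $M$ independent equations for $\mathbf w_{d_q}(\mathbf u^{q\to k})$. After all rounds, receiver $q$ knows $\mathbf w_{d_q}(\mathbf u)$ for every $\mathbf u\in\mathcal B_r$ with $u_q\ne0$.

Now let $\mathbf u\in\mathcal B_r$ have $u_q=0$. The cache contains
$$\mathbf g_q(0)\mathbf w_{d_q}(\mathbf u)\quad\text{and}\quad\mathbf g_q(k)\big(\mathbf w_{d_q}(\mathbf u)+\mathbf w_{d_q}(\mathbf u^{q\to k})\big),\quad k\in[M-1].$$
Subtracting the decoded vectors leaves $M$ independent equations for $\mathbf w_{d_q}(\mathbf u)$. The whole file is recovered.

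A segment of $Mb_r|\mathcal G|$ symbols takes $(M-1)b_{r+1}$ blocks. By Lemma 1, the NDT is at most $(1+\varepsilon)\tau_r$. This proves Theorem 1. ∎

## VI. Discussion on the Achievable Scheme

### A. On the Source of the Gain

The zeros of $\mathbf u$ play the role of the set of receivers that cache a subfile, and $\mathbf e$ is the coded multicast message of [2]. The new ingredient is (5). Receiver $q$ stores its own subfiles mixed with subfiles whose index has one zero fewer. The mixing takes no extra memory, and it lets the receiver cancel interference from both layers. The receiver separates the layers only for the file it requested.

### B. On the Relation to Earlier Techniques

For $r=0$, the pattern of channel matrices is the blind alignment pattern of Gou, Wang and Jafar [9]. Lemma 1 combines the monomial precoders of Cadambe and Jafar [10] with the decoding of integer sums, as in the computation alignment of Niesen, Nazer and Whiting [11]. Mixing consecutive layers is reminiscent of cascade codes for distributed storage [12].

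## VII. Lower Bound of the Minimum NDT

We reconstruct the inputs from $l$ outputs and $M-l$ inputs, as in [4], [1]. Combining several demand vectors is familiar from shared-link bounds [2], [14], [15]. The recursion behind (3) resembles the converse for private information retrieval [13]. Indeed, $1-\theta_{K-1}$ equals the capacity found there for $M$ servers and $K$ messages.

### A. Preliminaries

Fix a scheme with finite NDT $\tau$. Relabel the files and the receivers by independent uniform permutations. All entropies are conditioned on these permutations and on the channel, and are divided by $F$. We omit terms that vanish as $F\to\infty$ and then $P\to\infty$. These include terms of $O(T)$ bits whose constants do not depend on $P$.

Let $\bar X_p$ be the sequence $X_p$ rounded to Gaussian integers, and let $\bar X=(\bar X_p)_p$. Let $\bar Y_q$ be the noiseless output, rounded in the same way. We use four facts:

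- **(P1)** $H(\bar X_p)\le\tau$ and $H(\bar Y_q)\le\tau$.
- **(P2)** $H(W_{d_q}\mid\bar Y_q,V_q)=0$.
- **(P3)** $H(\bar Y_q\mid\bar X)=0$.
- **(P4)** $\bar X$ has zero entropy given any $l$ of the $\bar Y_q$ and any $M-l$ of the $\bar X_p$.

A Gaussian-integer variable with second moment $\sigma^2$ has entropy at most $\log(1+\sigma^2)+O(1)$ bits. Together with Jensen's inequality, this gives (P1).

Given $\bar Y_q$ and $V_q$, the output $Y_q$ carries at most $h(Y_q-\bar Y_q)-h(Z_q)\le T\log(3/2)$ further bits about the files. Fano's inequality then gives (P2).

For (P3) and (P4), solve the linear equations in each slot. Rounding errors are bounded, so the unknown lies in a set whose log-cardinality has bounded expectation, by the assumption on the minors.

Write
$$A_i=(U_{p,i})_{p\in[M]},\qquad A=(A_i)_{i\in[L]},\qquad C_f=(A_i)_{i>f}.$$
All rounded signals are functions of $A$. Put
$$u=H(A_i)\le\rho,\qquad\nu=u-1+\mu_R,\qquad\hat\nu=\nu+\frac{M-l}{Ml}(M\mu_T-u),\qquad\iota=\tau-1+\mu_R.$$

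By (P2) and the independence of the files, $H(W_i\mid A_i,V_{q,i})=0$. Hence $H(A_i\mid V_{q,i})\ge1-\mu_R$. Using independence again, and then (P1) and (P2), we obtain
$$I(V_q;A\mid C_f)\le f\nu,\qquad H(\bar Y_q\mid V_q,A_{d_q})\le\iota.\tag{6}$$
In particular $\iota\ge0$, which proves $J\ge0$.

For a list of demand vectors, let $\bar X^{[s]}$ denote the inputs for the first $s$ of them. Define
$$N(s,f)=H(\bar X^{[s]}\mid C_f).$$
We shall use the fact that $I(V_q;A\mid C)=H(V_q\mid C)-H(V_q\mid A)$ when $C$ is a function of $A$. This quantity cannot increase when further functions of $A$ are added to $C$.

**Lemma 2.** *Let $n=K-l$ and $f\le n$. If receivers $n+1,\dots,K$ request file $K$ in every demand vector, then*
$$N(s,f)\le sM\iota+Mf\hat\nu-M\,I(V_K;A\mid\bar X^{[s]},C_f).\tag{7}$$

*Proof.* Let $v$ denote the last mutual information. By the random labeling, it is the same for every receiver $q>n$. For such a receiver, (P3) and (6) give
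$$H(\bar Y_q^{[s]}\mid C_f)\le I(V_q;\bar X^{[s]}\mid C_f)+s\iota\le f\nu-v+s\iota.$$

Next, $\bar X_p^{[s]}$ is a function of $U_p$, and
$$H(A\mid\bar X^{[s]},C_f)\le\sum_pH(U_p\mid\bar X_p^{[s]},C_f).$$
It follows that
$$\sum_pH(\bar X_p^{[s]}\mid C_f)\le N(s,f)+f(M\mu_T-u).$$

Apply (P4) to receivers $n+1,\dots,K$, and average over the choice of $M-l$ transmitters:
$$N(s,f)\le l(f\nu-v+s\iota)+\frac{M-l}M\big(N(s,f)+f(M\mu_T-u)\big).$$
Rearranging gives (7). ∎

### B. Lower Bounds (2) and (4)

Let $n\le K$. In demand vector $s$, receiver $k$ requests file $k+1-s$ if $s\le k\le n$, and file $K$ otherwise. Put
$$w(f,s)=H(A_f\mid\bar X^{[s]},C_f).$$
We claim that, for every $k\le n$,
$$\sum_{f=1}^kw(f,k+1-f)\le k\nu.\tag{8}$$

To see this, let $a_f=I(V_k;A\mid\bar X^{[k+1-f]},C_f)$ for $f\in[k]$, and let $a_0=0$. Receiver $k$ decodes file $f$ under demand vector $k+1-f$. The chain rule therefore gives
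$$a_f=w(f,k+1-f)+I(V_k;A\mid\bar X^{[k+1-f]},C_{f-1})\ge w(f,k+1-f)+a_{f-1}.$$
Since $a_k\le k\nu$ by (6), summing over $f$ proves (8).

The chain rule also gives $N(s,f)=\sum_{i\le f}(u-w(i,s))$. Take $f=n+1-s$, sum over $s\le S$, and apply (8) to each diagonal:
$$\sum_{s=1}^SN(s,n+1-s)\ge u\sum_{s=1}^S(n+1-s)-\binom{n+1}2\nu.\tag{9}$$

By (P1), $N(s,f)\le sM\tau$. When $n=K-l$, combining this with Lemma 2 gives
$$N(s,f)\le sM\iota+M\min\{s(1-\mu_R),f\hat\nu\}.\tag{10}$$

As functions of $u$, the quantity $\nu$ has slope $1$, and $\hat\nu$ has slope $1-1/l+1/M\ge1/M$. Thus the right side of (9) is nonincreasing in $u$, and the right side of (10) is nondecreasing. Both inequalities remain true with $u$ replaced by $\rho$, where
$$\nu=\rho\theta,\qquad\hat\nu=\rho\beta,\qquad1-\mu_R=\rho(1-\theta).$$
Now (9) and (10) give (2). Taking $n=K$ in (9) and using $N(s,f)\le sM\tau$ gives (4).

### C. Lower Bound (3)

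In demand vector $s\in[n]$, let receiver $s$ request file $1$ and all other receivers request file $K$. For $0\le s\le n$, put
$$v_s=I(V_q;A\mid\bar X^{[s]},C_1),\qquad q>s.$$
By the random labeling, this does not depend on $q$. Receiver $s$ decodes file $1$, so
$$u-N(s,1)=H(A_1\mid\bar X^{[s]},C_1)=I(V_s;A\mid\bar X^{[s]},C_1)\le v_{s-1}.$$
Together with (7), this yields
$$u-M\hat\nu-sM\iota\le v_{s-1}-Mv_s.$$
Multiply by $M^{s-1}$ and sum over $s\in[n]$. The right side telescopes to $v_0-M^nv_n\le\nu$.

Since $u-M\hat\nu$ is nonincreasing in $u$ and $\nu$ is increasing, we may again replace $u$ by $\rho$. This gives (3) and completes the proof of Theorem 2. ∎

## VIII. Conclusions

For $\mu_T\le1/N_T$, we have determined the minimum NDT to within a factor of $10/9$ for every network size. The result is exact for small receiver caches, around and above the interference-free threshold, and whenever $N_R\le3$.

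We have not proved that $\tau^*=\tau_U$ for $\theta_1<\theta<\theta_{K-2}$. On that interval, exact optimality is established only for linear schemes and only at the corners. For $\mu_T>1/N_T$, our scheme leaves the extra transmitter memory unused, and it can be combined with the scheme of [1] by memory sharing. As in [1], the lower bounds exclude coding across files in the caches.

## Appendix A: Proof of Lemma 1

Given the inputs of one block, transmitter $p$ interpolates a polynomial $f_p$ in $KM$ variables $\mathbf z=(z_{qp})$. It has degree at most $Q-2$ in each variable and satisfies $f_p(G)=x_p^G$ on $\mathcal G$. It suffices for receiver $q$ to learn the polynomial $\sum_pz_{qp}f_p(\mathbf z)$.

Lift the coefficients of each $f_p$ to $\{0,\dots,Q-1\}$. The required sum then has $Q^{KM}$ integer coefficients, all in $[0,MQ)$.

Fix a small $\eta>0$, and let $E$ be the largest integer with $(MQ)^E\le P^{1/2-2\eta}$. Combine the polynomials of $2E$ blocks into
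$$\tilde f_p=\sum_{e=0}^{E-1}(MQ)^e\big(f_{p,e}+\sqrt{-1}\,f_{p,E+e}\big).$$
A *frame* consists of $Q^{KM}$ slots. In each slot, transmitter $p$ sends $P^\eta\tilde f_p(\mathbf H(t))$, or zero if this would exceed $\sqrt P$ in modulus.

If no input is replaced by zero, receiver $q$ observes noisy values of $P^\eta\sum_pz_{qp}\tilde f_p$ at $Q^{KM}$ independent points. The square matrix of monomials at these points is almost surely invertible. The receiver inverts it, divides by $P^\eta$, and rounds. There are no carries in base $MQ$, so correct rounding recovers all $2E$ sums.

A frame succeeds for all inputs under two conditions. In every slot, the monomials must have total modulus at most $P^\eta/\sqrt2$. The inverted noise must have all entries smaller than $P^\eta/2$ in modulus. These conditions depend only on the channel and the noise, and their probability tends to one as $P\to\infty$.

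To correct failed frames, let all transmitters encode each input stream across frames with the same linear code over $\mathbb F$. The Gilbert–Varshamov bound supplies long codes of rate at least $1-\eta$ and fixed positive relative distance. By linearity, the desired output streams are codewords. For large $P$, the law of large numbers shows that they are decoded with probability tending to one.

Each frame thus carries at least $2E(1-\eta)$ blocks. The number of slots per block, divided by $|\mathcal G|\log Q/\log P$, has upper limit at most
$$\frac1{(1-\eta)(1-4\eta)}\cdot\frac{\log(MQ)}{\log Q}\Big(\frac Q{Q-1}\Big)^{KM}$$
as $P\to\infty$. This is below $1+\varepsilon$ for small $\eta$ and large $Q$. ∎

## Appendix B: Optimality (Proof of Corollary 1)

Put $c=1-1/M$, $z=1-M\theta$ and $z_r=1-M\theta_r$. Let $B_r$ be the number of zeros in a uniform word of $\mathcal B_r$, so that $\mathbb EB_r=K\theta_r$. Its probabilities satisfy
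$$(M-1)j\alpha_j=(K-j+1)\alpha_{j-1},\qquad1\le j\le r.$$
Hence, for every function $g$,
$$\mathbb E\big[(K-B_r)g(B_r+1)-(M-1)B_r\,g(B_r)\big]=Kz_r\,g(r+1).\tag{11}$$
Indeed, the sum telescopes to $(K-r)\alpha_rg(r+1)$, and taking $g=1$ shows that $(K-r)\alpha_r=Kz_r$. It follows from (1) that
$$\tau_r=c+\frac{Kz_r}{M(r+1)},\qquad J_r:=M(\tau_r-1+\theta_r)=z_r\Big(\frac K{r+1}-1\Big).\tag{12}$$

Let $\mu_T\le1/M$, so that $\beta=\theta$. With $l=S=1$, inequality (2) implies
$$J\ge(K-1)z-\binom K2\theta.$$
This is an equality at $(\theta_0,J_0)$. It is also an equality at $(\theta_1,J_1)$, because $z_1=(K-1)\theta_1$. Hence $\tau^*=\tau_U$ on $[0,\theta_1]$.

With $l=1$, inequality (3) is equivalent to
$$\sum_{s=0}^{K-1}M^s(z-sJ)\le1.$$
At $r=K-1$, we have $J_r=0$ and $z_r=(M-1)/(M^K-1)$, so equality holds. At $r=K-2$, we have $z_r=(K-1)J_r$ and $J_r=(M-1)^2/b_{K-2}$. Equality holds again, because
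$$(M-1)^2\sum_{s=0}^{K-1}(K-1-s)M^s=M^K-1-K(M-1)=b_{K-2}.$$

Thus $\tau^*=\tau_U$ on $[\theta_{K-2},\theta_{K-1}]$, and $J>0$ for all $\theta<\theta_{K-1}$. For $\theta\ge\theta_{K-1}$, Theorem 1 achieves $J=0$. Items 1–3 follow, item 3 being the case $\theta=0$.

For $\mu_T>1/M$, sufficiency follows from Theorem 1. Necessity follows from (3) with $l=M$ and $J=0$. ∎

## Appendix C: Maximum Multiplicative Gap (Proof of Corollary 2)

We may assume that $\theta\in[\theta_{S-1},\theta_S]$ for some $S\in[K-1]$. Write $\theta$ as a convex combination of the two endpoints. With the same weights, let $\bar\tau$ be the combination of $\tau_{S-1}$ and $\tau_S$, and let $B$ be the mixture of $B_{S-1}$ and $B_S$. Then
$$\mathcal H(\theta)\le\bar\tau,\qquad t:=K\theta=\mathbb EB<S.$$

### A. $\mu_T\le1/M$

By Corollary 1, we may assume that $2\le S\le K-2$. Let $R\in\{S,S+1\}$, and let $a$ be an integer with $0\le a\le S-1$.

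Apply (2) with $l=1$ and with $R$ in place of $S$. Bound the minimum by its first term for $s\le a$, and by its second term otherwise. This gives
$$R(R+1)J\ge zR(2K-R-1)+M\big(2at-a(a+1)\big)-(K-1)t.\tag{13}$$
Taking $g(b)=b-1$ in (11) gives
$$M\,\mathbb E[B_r(B_r-1)]=(K-1)\,\mathbb EB_r-rKz_r.\tag{14}$$

By (12) and (14), the right side of (13) at $\theta=\theta_r$ equals
$$R(R+1)J_r-M\,\mathbb E[(B_r-a)(B_r-a-1)]-M(R-r)(R-r-1)(\tau_r-c).$$
The right side of (13) is affine in $\theta$, so we can average over $r\in\{S-1,S\}$. Define
$$\Delta=\min_{0\le a\le S-1}\mathbb E[(B-a)(B-a-1)].$$
The two choices of $R$ yield
$$\bar\tau-\frac{\tau^*}\rho\le\min\Big\{\frac{\Delta}{S(S+1)},\ \frac{\Delta+2(\bar\tau-c)}{(S+1)(S+2)}\Big\}.\tag{15}$$
It suffices to show that the right side is at most $\bar\tau/10$.

*1) $S\ge3$.* We first show that $\Delta\le c(S-1)$. If $t\le S-1$, then (14) and $Kz=K-Mt\ge0$ give
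$$M\,\mathbb E[B(B-1)]\le(K-1)t-t(K-Mt).$$
Hence $\operatorname{Var}B\le ct$. Choosing $a=\lfloor t\rfloor$ gives $\Delta\le\operatorname{Var}B\le c(S-1)$.

If $t>S-1$, choose $a=S-1$. The function $(b-S+1)(b-S)$ is nonnegative on the integers and vanishes at $S$. Also, $B_{S-1}$ has the law of $B_S$ conditioned on $B_S<S$. The expectation is therefore nonincreasing along the segment. It is at most its value at $t=S-1$, which is at most $c(S-1)$.

Since $\bar\tau\ge c$, the second term in (15) is now at most
$$\frac{(S-1)\bar\tau}{(S+1)(S+2)}\le\frac{\bar\tau}{10}.$$
The last inequality is equivalent to $(S-3)(S-4)\ge0$.

*2) $S=2$.* Let $p_j=\Pr(B=j)$ and $m=\min\{p_0,p_2\}$. Then $\Delta=2m$, and
$$2m+p_1\le1,\qquad p_1=\frac K{M-1}p_0,\qquad p_2\le\frac{K-1}{2(M-1)}p_1.$$
If $M\le6$, then $K\ge4$ gives $\Delta\le(M-1)/(M+1)\le6c/7$. If $M\ge7$, then $p_1^2\ge p_0p_2$ gives $\Delta\le2/3\le6c/7$.

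Average the two terms in (15) with weights $2/5$ and $3/5$. The result is
$$\frac{7\Delta}{60}+\frac{\bar\tau-c}{10}\le\frac{\bar\tau}{10}.$$

### B. $\mu_T>1/M$

Here $\rho=1$ and $\theta=\mu_R$. Let $j=\lfloor t\rfloor$. Since $\tau^*\ge1-\theta$, it suffices to prove
$$\mathcal H(\theta)-\tau^*\le\frac{1-\theta}{j+1}.$$
As $S\ge j+1$, equation (12) gives
$$\mathcal H(\theta)\le c+\frac{K-Mt}{M(\lfloor t\rfloor+1)}\qquad(0\le\theta\le\theta_{K-1}).\tag{16}$$

If $M(j+1)\ge K$, then $0\le K/M-t\le1$, and (16) gives
$$\mathcal H(\theta)-(1-\theta)\le\Big(\frac KM-t\Big)\frac{K-j-1}{K(j+1)}\le\frac{1-\theta}{j+1}.$$

Otherwise $M(j+1)\le K-1$. Since $z_{K-1}\le1/K$, we have $(j+1)/K\le\theta_{K-1}$. For $i\in\{j,j+1\}$, inequality (16) reads
$$\mathcal H(i/K)\le\frac{K-i}{M(i+1)}+\frac c{i+1}.$$
The lower bound (4) with $S=j+1$ is affine in $\theta$, and it equals $(K-i)/(M(i+1))$ at these two points. By convexity of $\mathcal H$,
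$$\mathcal H(\theta)-\tau^*\le\frac c{j+1}\le\frac{1-\theta}{j+1}.\qquad∎$$

## Appendix D: Linear Schemes (Proof of Theorem 3)

For achievability, run Sections IV and V over $\mathbb C$. Replace $\mathbb F^*$ by the $m$th roots of unity, where $M$ divides $m$. The interpolation in Appendix A then carries a block of $m^{KM}$ symbols linearly in $(m+1)^{KM}$ slots. Let $m\to\infty$. The rest of this appendix proves the converse.

### A. Subspaces Associated with a Scheme

By combining $L$ copies of a scheme with cyclically shifted file labels, we may assume that all files are placed in the same way. Fix the demands $d_q=q$ and a channel realization with nonzero coefficients on which decoding succeeds.

Let $\mathsf W$ be the external direct sum, over $p$, of the spaces of linear forms that transmitter $p$ stores about one file. Then $F_0:=\dim\mathsf W\le\rho F$. Let $\mathsf V_q\subseteq\mathsf W$ consist of the tuples whose sum is a form stored by receiver $q$.

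Let $\mathsf X=\bigoplus_p\mathbb C^T$ be the space of forms on the channel inputs. Taking the component on file $j$ defines $\pi_j:\mathsf X\to\mathsf W$, which maps the $p$th summand into the $p$th summand.

The forms on $Y_q$ make up a subspace of $\mathsf X$ that projects isomorphically onto each summand. By decodability, it contains a subspace $\mathsf D_q$ with these properties:

- $\dim\mathsf D_q\ge(1-\mu_R)F$;
- $\pi_j\mathsf D_q\subseteq\mathsf V_q$ for $j\ne q$;
- $(x,w)\mapsto\pi_qx+w$ is a bijection from $\mathsf D_q\oplus\mathsf V_q$ to $\mathsf W$.

Let $D$ be the average of $\dim\mathsf D_q$, and put
$$V=F_0-D,\qquad n=K-1,\qquad R=MT-(M-1)F_0.$$

For polynomials $x(\xi),w(\xi)$ of degree less than $s$, with coefficients in $\mathsf X$ and $\mathsf W$ respectively, consider the map
$$(x,w)\longmapsto\big(\pi_jx(j)+w(j)\big)_{j\in[K]}.$$
Let $\mathcal R_s$ be its image, and let $\phi(s)=\dim\mathcal R_s$. Let $\phi_q(s)$ be the rank after coordinate $q$ is deleted. Let $\psi_q(s)$ be the rank of this shortened map on polynomials with coefficients in $\mathsf D_q\oplus\mathsf V_q$. Note that $\psi_q(s)\le n\dim\mathsf V_q$.

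### B. Three Rank Inequalities

Let $Z_q$ consist of the vectors of $\mathcal R_s$ supported on coordinate $q$. Then $\dim Z_q=\phi(s)-\phi_q(s)$.

First, the kernel $\mathcal K_s$ of the map defining $\psi_q(s)$ has dimension $sF_0-\psi_q(s)$. Its elements vanishing at $\xi=q$ form $(\xi-q)\mathcal K_{s-1}$. The bijection above therefore gives
$$\dim Z_q\ge F_0-\psi_q(s)+\psi_q(s-1).\tag{17}$$

Second, let $\Xi$ multiply coordinate $j$ by $j$. The space $Z=\bigoplus_qZ_q$ is $\Xi$-invariant, and $\mathcal R_{i+1}=\mathcal R_1+\Xi\mathcal R_i$. Hence $\Xi$ maps $(\mathcal R_i+Z)/(\mathcal R_{i-1}+Z)$ onto the next such quotient. The dimensions of these quotients are nonincreasing, so
$$\phi(s)-\dim Z\ge s\big(\phi(s+1)-\phi(s)\big).\tag{18}$$

Third, let $s\le n$. In the shortened map, the polynomials $w$ alone have an image of dimension $sF_0$. Pass to the quotient by this image. The induced map respects the $M$ summands, and on polynomials with coefficients in $\mathsf D_q$ it has rank at most $\psi_q(s)-s\dim\mathsf V_q$.

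The same rank bound therefore holds on each of the $M$ projections of this polynomial space. The sum of the projections has codimension $sM(T-\dim\mathsf D_q)$. Thus
$$\phi_q(s)\le sF_0+M\big(\psi_q(s)-s\dim\mathsf V_q\big)+sM(T-\dim\mathsf D_q)=M\psi_q(s)+sR.\tag{19}$$

### C. Combining the Inequalities

Let bars denote averages over $q$, and put $\epsilon_s=F_0-\phi(s)+\bar\phi(s)\ge0$. Inequality (17) gives
$$\sum_{j\ge1}\epsilon_j\le nV,\qquad\bar\psi(s)\le nV-\sum_{j>s}\epsilon_j.$$
Divide (18) by $s(s+1)$ and sum from $s$ to infinity. Since $\phi$ is bounded,
$$\phi(s)\ge KF_0-Ks\sum_{j\ge s}\frac{\epsilon_j}{j(j+1)}.$$
Substituting in the average of (19), we obtain, for $s\le n$,
$$n(F_0-MV)-sR\le Ks\sum_{j\ge s}\frac{\epsilon_j}{j(j+1)}-\epsilon_s-M\sum_{j>s}\epsilon_j.\tag{20}$$

Multiply (20) by weights $\lambda_s$ and sum, where $\lambda_1=1$ and $\lambda_s=0$ for $s>r$. Let $\kappa_j$ be the resulting coefficient of $\epsilon_j$. Then $\kappa_1=K/2-1>0$, and
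$$\kappa_{j+1}-\kappa_j=\Big(\frac K{j+2}-1\Big)\lambda_{j+1}-(M-1)\lambda_j-\frac{2K\sum_{s\le j}s\lambda_s}{j(j+1)(j+2)}.$$
Because $r\le K-2$, we can choose positive $\lambda_2,\dots,\lambda_r$ successively so that $\kappa_1=\dots=\kappa_r$. All later coefficients are smaller. Consequently,
$$\sum_{s=1}^r\lambda_s\big[n(F_0-MV)-sR\big]\le\kappa_1nV.\tag{21}$$

This has the form $c_0T\ge c_1D-c_2F_0$, with the positive constants
$$c_0=M\sum_ss\lambda_s,\qquad c_1=n\Big(M\sum_s\lambda_s+\kappa_1\Big),\qquad c_2=(M-1)\sum_s(n-s)\lambda_s+n\kappa_1.$$
We know that $D\ge\rho(1-\theta_r)F$ and $F_0\le\rho F$. To conclude that $T/F\ge\rho\tau_r$, it remains to check that (21) is an equality at $(F_0,V,T)=(1,\theta_r,\tau_r)$.

At this point $R=Kz_r/(r+1)$, by (12). Take
$$\epsilon_j=\Pr(B_r\ge j)-\frac jK\Pr(B_r=j).$$
These numbers vanish for $j>r$ and sum to $n\theta_r$. Fix $s\le r$. Put $g(b)=1-s/b-1/K$ for $b>s$, and $g(b)=0$ otherwise.

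A value $B_r=b<s$ contributes zero to the right side of (20). A value $b\ge s$ contributes its probability times
$$K-\frac{s(K+1)}{b+1}-\Big(b+1-s-\frac bK\Big)-(M-1)b\,g(b)=(K-b)g(b+1)-(M-1)b\,g(b).$$
By (11), the total is $Kz_rg(r+1)=nz_r-sR$. Thus (20) is an equality for every $s\le r$, and so is (21). ∎

## References

[1] F. Xu, M. Tao, and K. Liu, "Fundamental tradeoff between storage and latency in cache-aided wireless interference networks," *IEEE Trans. Inf. Theory*, 2017; arXiv:1605.00203.

[2] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, 2014.

[3] M. A. Maddah-Ali and U. Niesen, "Cache-aided interference channels," arXiv:1510.06121.

[4] A. Sengupta, R. Tandon, and O. Simeone, "Fog-aided wireless networks for content delivery: Fundamental latency trade-offs," arXiv:1605.01690.

[5] N. Naderializadeh, M. A. Maddah-Ali, and A. S. Avestimehr, "Fundamental limits of cache-aided interference management," arXiv:1602.04207.

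[6] J. Hachem, U. Niesen, and S. Diggavi, "Degrees of freedom of cache-aided wireless interference networks," arXiv:1606.03175.

[7] J. S. Pujol Roig, F. Tosato, and D. Gündüz, "Interference networks with caches at both ends," arXiv:1703.04349.

[8] A. M. Girgis, O. Ercetin, M. Nafie, and T. ElBatt, "A converse bound for cache-aided interference networks," arXiv:1812.02388.

[9] T. Gou, C. Wang, and S. A. Jafar, "Aiming perfectly in the dark: Blind interference alignment through staggered antenna switching," *IEEE Trans. Signal Process.*, 2011.

[10] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, 2008.

[11] U. Niesen, B. Nazer, and P. Whiting, "Computation alignment: Capacity approximation without noise accumulation," *IEEE Trans. Inf. Theory*, 2013.

[12] M. Elyasi and S. Mohajer, "Cascade codes for distributed storage systems," *IEEE Trans. Inf. Theory*, 2020.

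[13] H. Sun and S. A. Jafar, "The capacity of private information retrieval," *IEEE Trans. Inf. Theory*, 2017.

[14] H. Ghasemi and A. Ramamoorthy, "Improved lower bounds for coded caching," *IEEE Trans. Inf. Theory*, 2017.

[15] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," *IEEE Trans. Inf. Theory*, 2019.
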